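\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,amscd,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmMC}{Theorem \ref{thm:MC}}
\newtheorem*{thmCells}{Theorem \ref{thm:cells}}

\renewcommand{\k}{\mathbb{K}}
\renewcommand{\P}{\mathscr{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Geb}{\mathsf{Geb}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Null}{\mathrm{Null}}
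\newcommand{\MC}{\mathrm{MC}}
\newcommand{\id}{\mathrm{id}}

\title{Homotopy and deformation theory of morphisms of bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\infty$-category obtained from homotopy bialgebras and their strict morphisms by inverting the quasi-isomorphisms. In characteristic zero, for the cobar construction of any reduced conilpotent coproperad, it is the $\infty$-category of $\infty$-morphisms. Its mapping spaces are therefore the Maurer--Cartan spaces of explicit convolution homotopy Lie algebras, which identifies the deformation complex of a morphism of bialgebras. Over any commutative ring, we prove that strict algebras over a cell prop model the homotopy coherent ones, provided that all generators have an output or that all have an input. This proviso cannot be dropped. No model structure is used, and the results also hold for finite dimensional complexes.
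\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{RN}, Robert-Nicoud asks which homotopy Lie algebra controls the morphisms between two algebras of a given type, and answers the question when the type is encoded by an operad. One resolves the source by the bar-cobar construction and recognizes the morphisms out of the resolution as the Maurer--Cartan elements of a convolution algebra. The answer is correct because algebras over an operad form a model category in which this resolution is cofibrant; see also \cite{DHR,RNW,Val20}.

Bialgebras, Lie bialgebras and double Poisson algebras have operations with several outputs. They are encoded by props, and we follow the custom of calling an algebra over a prop a \emph{gebra}. In general there are no free gebras, no limits or colimits of gebras, and hence no model structure. One can still invert the quasi-isomorphisms formally, but a morphism in the resulting $\infty$-category is a zig-zag of arbitrary length. We solve the following two problems.
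\begin{enumerate}
\item What is the space of derived morphisms between two gebras, and which homotopy Lie algebra controls their deformations?
\item Do gebras in chain complexes, with their strict morphisms, model homotopy coherent gebras and all coherent morphisms between them?
\end{enumerate}

We write $\bG(\P)$ for the $\infty$-categorical localization of the category of $\P$-gebras at the weak equivalences, which over a field are the quasi-isomorphisms. Our first result applies to the bar-cobar resolution of every reduced augmented properad, and to the Koszul resolution when there is one.

\begin{thmMC}
Let $\C$ be a reduced conilpotent dg coproperad over a field of characteristic $0$. Then $\bG(\Omega\C)$ is equivalent to the simplicial category of $\Omega\C$-gebras and $\infty$-morphisms. In particular,
\[
\Map_{\bG(\Omega\C)}(A,B)\simeq\MC_\bullet\Big(\prod_{m,n\ge1}\hom_{\S}\big(\C(m,n),\hom(A^{\otimes m},B^{\otimes n})\big)\Big).
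\]
\end{thmMC}

No finiteness, connectivity or conilpotence is required of $A$ and $B$. We deduce that this convolution algebra, twisted by a morphism $f$, is the deformation complex of $f$. We also deduce that every derived morphism is represented by a single span of strict morphisms.

The second result holds over any commutative ring and for props that need not come from properads. Let $\bV$ be the $\infty$-category of complexes. A cell prop is built by successively adding operations $e$ with prescribed boundary $z$. In a coherent gebra, the operation $e$ is a null-homotopy of $z$ in $\bV$.

\begin{thmCells}
Let $\P$ be a cell prop whose generators all have at least one output, or all have at least one input. Then $\bG(\P)$ is the $\infty$-category of coherent $\P$-gebras: it is obtained from $\bV$ by adjoining to the objects one null-homotopy for each cell.
\end{thmCells}

Proposition \ref{prop:sharp} shows that this fails for the free prop on a pairing and a copairing. Both theorems concern resolutions of props. We make no claim about rectification to gebras over a prop that is not cofibrant.

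\medskip

The closest earlier results are the following. Fresse \cite{Fre} proved the homotopy invariance of gebra structures, under the same condition on inputs and outputs, by lifting along maps of endomorphism props of diagrams. Our Lemma \ref{lem:replace} is an instance of his method. Yalin \cite{Yal} showed that the localization does not depend on the cofibrant resolution. Hoffbeck, Leray and Vallette \cite{HLV21,HLV25} defined $\infty$-morphisms of gebras and their simplicial enrichment. They proved that an $\infty$-quasi-isomorphism exists exactly when a zig-zag of quasi-isomorphisms does, and they identified the homotopy category of the enrichment with the localization of the category of $\infty$-morphisms. Theorem \ref{thm:MC} compares the enrichment with \emph{strict} morphisms, invertible or not, and with all higher homotopies. Petersen, Roca i Lucio and Yalin \cite{PRY} solved the second problem for coalgebras over cofibrant operads over a field, also by induction on cells.

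Our proofs rest on one observation. Although gebras have no limits, tensor products preserve fibrant diagrams of complexes on posets with meets, and these posets suffice to detect localizations. The use of such diagrams is modelled on Szumi{\l}o's frames \cite{Szu}. The last step in the proof of Theorem \ref{thm:MC} adapts the strictification of $A_\infty$-epimorphisms by isotopies \cite{LH}.

\subsection*{Structure of the paper}
Section \ref{sect:rec} contains recollections. In Section \ref{sect:diag} we study fibrant diagrams and obtain a criterion for recognizing $\bG(\P)$. The two theorems are proved in Sections \ref{sect:MC} and \ref{sect:cells}. Section \ref{sect:app} gives applications, and Section \ref{sect:ex} gives examples and the counterexample.

\subsection*{Notation and conventions}
We work over a commutative ring $\k$, which is a field of characteristic $0$ whenever coproperads appear. Differentials have degree $-1$ and $s$ is the suspension. The component $\P(m,n)$ has $m$ inputs and $n$ outputs. We write $\Omega_p$ for the polynomial forms on $\Delta^p$, and $\Omega(K)$ for those on a simplicial set $K$. An $\infty$-category is a quasi-category, and we use their basic theory \cite{HTT}. Localizations are formed in a larger universe.

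\section{Recollection on props and gebras}\label{sect:rec}

\subsection{Complexes}
Fix a $\mathbb Z$-graded $\k$-linear symmetric monoidal category $\E$ with finite direct sums and shifts. A \emph{complex} is an object of $\E$ with a differential. Complexes and chain maps form a category $\V$, with mapping complexes $\hom(X,Y)$. The \emph{weak equivalences} are the chain homotopy equivalences. The main examples of $\E$ are graded vector spaces, finite dimensional graded vector spaces, and bounded below graded projective $\k$-modules. In these three cases the weak equivalences are the quasi-isomorphisms.

Let $\bV$ be the dg nerve of the dg category of complexes. It is stable, its mapping spaces correspond to the complexes $\hom(X,Y)$ under Dold--Kan, and short exact sequences that split in $\E$ give fibre sequences; see \cite[Sect.~1.3.1--2]{HA}.

We call a chain map a \emph{projection} if, in $\E$, it is the projection onto a direct summand. Every chain map $f:Y\to M$ factors as
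\begin{equation}\label{eq:fact}
Y\longrightarrow Y\oplus K\xrightarrow{\ p=(f,\mathrm{pr})\ }M,
\end{equation}
where $K=M\oplus s^{-1}M$ is the usual contractible complex over $M$ and $p$ is a projection.

\subsection{Props and gebras}
A dg prop $\P$ is a symmetric monoidal dg category whose monoid of objects is $\mathbb N$. A \emph{$\P$-gebra} is a complex $A$ with a morphism of dg props $\P\to\End_A$, where $\End_A(m,n)=\hom(A^{\otimes m},A^{\otimes n})$. A \emph{strict morphism} is a chain map commuting with all operations. We denote this category by $\Geb_\P$ and its localization at the weak equivalences by $\bG(\P)$.

A diagram of complexes $X:I\to\V$ also has an endomorphism prop, formed by the complexes of natural transformations
\[
\End_X(m,n)=\hom_I(X^{\otimes m},X^{\otimes n}).
\]
Lifts of $X$ to $\Geb_\P$ are the same as morphisms $\P\to\End_X$.

A \emph{cell prop} is the colimit of a well-ordered continuous sequence $(\P_\alpha)$ that starts with the initial prop, and in which $\P_{\alpha+1}$ is obtained by freely adjoining a generator $e$ whose differential is a cycle $z\in\P_\alpha$.

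\subsection{Infinity-morphisms}\label{subsect:infty}
This material is from \cite{HLV21,HLV25}; see \cite{Val07} for properads. Let $\C=\k\,\id\oplus\overline\C$ be a coaugmented dg coproperad. Its decomposition map $\Delta$ takes values in connected graphs with two levels. We assume that $\C$ is \emph{reduced}, meaning that $\C(m,n)=0$ when $mn=0$, and conilpotent. Conilpotence provides an exhaustive filtration by dg sub-bimodules
\[
0=\C_{-1}\subset\k\,\id=\C_0\subset\C_1\subset\cdots
\]
such that, for $c\in\C_r$, all terms of $\Delta(c)$ except the two trivial ones have their vertices in $\C_{r-1}$.

An $\Omega\C$-gebra structure on $A$ is a Maurer--Cartan element $\alpha$ of the convolution dg Lie algebra $\hom_\S(\overline\C,\End_A)$. For two complexes, put
\[
\End^A_B(m,n)=\hom(A^{\otimes m},B^{\otimes n}),\qquad \g(A,B)=\hom_\S(\C,\End^A_B).
\]
The \emph{linear part} of $f\in\g(A,B)$ is $f_0=f(\id)$. Elements of degree $0$ have an associative composition $g\circledcirc f$: apply $\Delta$, label the input level by $f$ and the output level by $g$, and compose. Given structures $\alpha$ on $A$ and $\beta$ on $B$, let $f\rhd\alpha$ be the part of $f\circledcirc(\id+\alpha)$ that is linear in $\alpha$. Let $\beta\lhd f$ be the part of $(\id+\beta)\circledcirc f$ that is linear in $\beta$. An \emph{$\infty$-morphism} $A\rightsquigarrow B$ is a solution of degree $0$ of
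\begin{equation}\label{eq:MC}
\delta(f):=\partial f-f\rhd\alpha+\beta\lhd f=0.
\end{equation}
The solutions that vanish on $\overline\C$ are the strict morphisms. If $p$ is any chain map, regarded as vanishing on $\overline\C$, then
\begin{equation}\label{eq:post}
(p\circledcirc f)(c)=p^{\otimes n}f(c)\qquad\text{for }c\in\C(m,n).
\end{equation}

We use the following facts, also with coefficients in a commutative dg algebra.
\begin{enumerate}
\item[(a)] The $\infty$-morphisms form a category under $\circledcirc$.
\item[(b)] Equation \eqref{eq:MC} is the Maurer--Cartan equation of a shifted homotopy Lie structure on $\g(A,B)$. On $\C_r$, the map $\delta(f)-\partial f$ depends only on $f|_{\C_{r-1}}$. If $\delta(f)$ vanishes on $\C_{r-1}$, the map it induces on $\C_r/\C_{r-1}$ is a cycle.
\item[(c)] Let $u\in\g(A,A)_0$ have linear part $\id_A$. For every structure $\alpha$ on $A$, there is a structure $\beta$ on $A$ such that $u:(A,\alpha)\rightsquigarrow(A,\beta)$ is an invertible $\infty$-morphism.
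\end{enumerate}
These are formal consequences of the associativity of $\circledcirc$, so they hold for every $\E$. Indeed, the elements $u$ as in (c) form a prounipotent dg group $\Gamma_A$, whose Lie algebra is the convolution algebra. Statement (c) describes its gauge action. The group $\Gamma_B\times\Gamma_A$ acts on $\g(A,B)$ compatibly with $\partial$. Twisting the homological vector field $\partial$ by the Maurer--Cartan element $(\beta,\alpha)$ gives the homological vector field $\delta$, and the last assertion of (b) is its Bianchi identity. Statement (a) holds because composition is invariant under the action of the middle group.

Let $\Mor(A,B)$ be the simplicial set whose $p$-simplices are the solutions $f:\C\to\End^A_B\otimes\Omega_p$ of \eqref{eq:MC}. This is what we mean by $\MC_\bullet(\g(A,B))$. By (a), these are the mapping spaces of a simplicial category, which we denote by $\infty\text{-}\Geb_{\Omega\C}$.

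\subsection{Localizations}
Let $\mathsf A$ be a category with weak equivalences, and let $F:\mathsf A\to\bD$ be a functor to an $\infty$-category that inverts them. Write $w\mathsf A^{[n]}$ for the category of functors $[n]\to\mathsf A$ and natural weak equivalences. The complete Segal space associated to Rezk's classification diagram $n\mapsto N(w\mathsf A^{[n]})$ presents the localization of $\mathsf A$ \cite{Rez,MG}. We use the following consequence.

\begin{theorem}[\cite{MG}]\label{thm:Rezk}
If $N(w\mathsf A^{[n]})\to\Map(\Delta^n,\bD)$ is a weak homotopy equivalence for all $n\ge0$, then $F$ exhibits $\bD$ as the localization of $\mathsf A$.
\end{theorem}

\section{Fibrant diagrams and their tensor products}\label{sect:diag}

\subsection{Diagrams of complexes}

\begin{definition}
A finite poset $I$ is \emph{good} if any two elements with a common lower bound have a greatest common lower bound.
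\end{definition}

Products of good posets are good. So are their \emph{up-sets}, that is, their upward closed subsets. The simplices of a finite simplicial complex, ordered by reverse inclusion, form a good poset in which subcomplexes give up-sets.

For $j\in I$ and $N\in\E$, let $N^{[j]}$ be the diagram that is constant with value $N$ on $\{i\le j\}$ and zero elsewhere.

\begin{definition}
A diagram $X:I\to\V$ is \emph{fibrant} if, after forgetting differentials, it is isomorphic to $\bigoplus_{j\in I}N_j^{[j]}$ for some objects $N_j$. A diagram of gebras is fibrant if its underlying diagram is.
\end{definition}

The restriction of such an $X$ to an up-set $J$ is fibrant and has a limit, with underlying object $\bigoplus_{j\in J}N_j$. In particular, each map
\begin{equation}\label{eq:match}
X_i\longrightarrow\lim_{j>i}X_j
\end{equation}
is a projection. Conversely, suppose that $i$ is minimal, that $X$ is fibrant on $I\setminus\{i\}$, and that \eqref{eq:match} is a projection. Then $X$ is fibrant.

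\begin{lemma}\label{lem:tensor}
If $X$ is a fibrant diagram on a good poset, then so is $X^{\otimes n}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The diagram $N^{[j]}\otimes M^{[k]}$ equals $(N\otimes M)^{[j\wedge k]}$ if $j$ and $k$ have a common lower bound. Otherwise it is zero.
\end{proof}

The lemma fails for $n=0$. This is the origin of our hypothesis on outputs.

\begin{lemma}\label{lem:hom}
Let $X,Y:I\to\V$ be diagrams, with $X$ fibrant.
\begin{enumerate}
\item The restriction $\hom_I(Y,X)\to\hom_J(Y,X)$ to an up-set is surjective.
\item If $Y'\to Y$ is objectwise a split injective weak equivalence, then $\hom_I(Y,X)\to\hom_I(Y',X)$ is a surjective quasi-isomorphism.
\item The complex $\hom_I(Y,X)$ computes the mapping spectrum from $Y$ to $X$ in $\Fun(I,\bV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a graded module, $\hom_I(Y,X)=\prod_j\hom(Y_j,N_j)$. This gives (1) and the surjectivity in (2). A component $N_j^{[j]}\to N_k^{[k]}$ of the differential of $X$ vanishes unless $k\le j$. Hence $X$ is a finite iterated extension, split in $\E$, of diagrams $N^{[j]}$ with $N$ a complex. It suffices to prove the remaining claims for $X=N^{[j]}$. They hold there because $N^{[j]}$ is the right Kan extension of $N$ along $\{j\}\subset I$, both in $\V$ and in $\bV$.
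\end{proof}

\subsection{Diagrams of gebras}
In the rest of this section, $\P$ is either a cell prop whose generators all have an output, or a cobar construction $\Omega\C$ as in Subsection \ref{subsect:infty}.

\begin{lemma}\label{lem:replace}
Every diagram $X:J\to\Geb_\P$ on a good poset admits a natural weak equivalence $X\to Z$ to a fibrant diagram of gebras.
\end{lemma}

\begin{proof}
We first define $Z$ as a diagram of complexes. Proceeding by descending induction on $j$, apply \eqref{eq:fact} to $X_j\to\lim_{k>j}Z_k$. The diagram $Z$ is fibrant, and $\iota:X\to Z$ is objectwise a split injective weak equivalence. The same is then true of every $\iota^{\otimes m}$.

Let $\End_\iota\subset\End_X\times\End_Z$ be the sub-prop of pairs $(a,b)$ with $b\,\iota^{\otimes m}=\iota^{\otimes n}a$. The map $\End_\iota(m,n)\to\End_X(m,n)$ is a pullback of
\[
\hom_J(Z^{\otimes m},Z^{\otimes n})\longrightarrow\hom_J(X^{\otimes m},Z^{\otimes n}).
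\]
By Lemmas \ref{lem:tensor} and \ref{lem:hom}, it is a surjective quasi-isomorphism for $n\ge1$. We can therefore lift $\P\to\End_X$ to $\End_\iota$, one cell at a time. For $\Omega\C$ we lift along the filtration $(\C_r)$ instead, and equivariant lifts exist because $\k$ has characteristic $0$.
\end{proof}

\subsection{Recognizing the localization}

\begin{proposition}\label{prop:crit}
Let $F:\Geb_\P\to\bD$ be a functor to an $\infty$-category that inverts exactly the weak equivalences. Suppose that the following condition holds.
\begin{itemize}
\item[(L)] Let $J$ be an up-set of a good poset $I$, let $X:J\to\Geb_\P$ be fibrant, and let $Y:I\to\bD$ extend $FX$. Then $X$ has an extension $Z:I\to\Geb_\P$ such that $FZ\simeq Y$ relative to $J$.
\end{itemize}
Then $F$ induces an equivalence $\bG(\P)\simeq\bD$.
\end{proposition}

\begin{proof}
Put $\mathsf B=w\Geb_\P^{[n]}$. By Theorem \ref{thm:Rezk}, it suffices to find a diagonal, up to homotopy, in every square
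\[
\begin{CD}
S^{q-1}@>>>N\mathsf B\\
@VVV@VVV\\
D^q@>>>\Map(\Delta^n,\bD)
\end{CD}
\]
with $q\ge0$. Apply simplicial approximation to $N\mathsf B^{\mathrm{op}}$. It shows that the top map is homotopic to the nerve of a functor $J_0\to\mathsf B$, where $J_0$ is the poset of simplices of a triangulation of $S^{q-1}$ under reverse inclusion. Let $I_0$ be the corresponding poset for the cone on this triangulation, and put $J=J_0\times[n]$ and $I=I_0\times[n]$. Since $\Map(\Delta^n,\bD)$ is a Kan complex, the square is represented by a diagram $X:J\to\Geb_\P$ and an extension $Y:I\to\bD$ of $FX$.

Replace $X$ by a fibrant diagram using Lemma \ref{lem:replace}. The restriction $\Fun(I,\bD)\to\Fun(J,\bD)$ is an isofibration, so we can replace $Y$ accordingly. This changes the square only by a homotopy. Let $Z$ be given by (L). It sends the morphisms of $I_0$ to weak equivalences, because $FZ\simeq Y$ inverts them. Hence it defines a functor $I_0\to\mathsf B$, whose nerve is the required diagonal.
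\end{proof}

\section{Derived morphisms and Maurer--Cartan elements}\label{sect:MC}

In this section, all gebras are $\Omega\C$-gebras.

\subsection{Infinity-morphisms into a diagram}
For a gebra $Y$ and a diagram $X:J\to\Geb_{\Omega\C}$, put $\Mor(Y,X)=\lim_j\Mor(Y,X_j)$.

\begin{lemma}\label{lem:Kan}
Let $X$ be a fibrant diagram on a good poset $J$.
\begin{enumerate}
\item Taking linear parts is a Kan fibration from $\Mor(Y,X)$ to the simplicial vector space of $0$-cycles in $\hom(Y,\lim_JX)\otimes\Omega_\bullet$. In particular, $\Mor(Y,X)$ is a Kan complex.
\item The limit $\Mor(Y,X)$ is the homotopy limit of the spaces $\Mor(Y,X_j)$.
\item A strict weak equivalence $B\to B'$ induces a homotopy equivalence $\Mor(Y,B)\to\Mor(Y,B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:post}, a $p$-simplex of $\Mor(Y,X)$ is a map $f:\C\to E\otimes\Omega_p$, where
\[
E(m,n)=\hom\big(Y^{\otimes m},\lim\nolimits_JX^{\otimes n}\big),
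\]
whose components satisfy \eqref{eq:MC}. Let $\Mor^r$ be the simplicial set of solutions defined on $\C_r$, so that $\Mor(Y,X)=\lim_r\Mor^r$. Choose a graded equivariant complement of $\C_{r-1}$ in $\C_r$. By (b), extending $f\in\Mor^{r-1}_p$ to $\C_r$ amounts to solving
\begin{equation}\label{eq:obs}
\partial x=o(f)\qquad\text{in}\qquad\hom_\S(\C_r/\C_{r-1},E\otimes\Omega_p),
\end{equation}
where $o(f)$ is a cycle that depends naturally on $f$.

Suppose that a solution is prescribed on a horn $\Lambda\subset\Delta^p$. The map $\Omega_p\to\Omega(\Lambda)$ is surjective, and its kernel $\Omega(\Delta^p,\Lambda)$ is contractible. Extend the prescribed solution arbitrarily. The error in \eqref{eq:obs} is then a cycle in the contractible complex $\hom_\S(\C_r/\C_{r-1},E\otimes\Omega(\Delta^p,\Lambda))$, so it can be corrected. Thus $\Mor^r\to\Mor^{r-1}$ is a Kan fibration, which proves (1).

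For (2), we show that the diagram $\Mor(Y,X_j)$ is Reedy fibrant, that is, that
\[
\Mor(Y,X_j)\longrightarrow\lim_{k>j}\Mor(Y,X_k)
\]
is a Kan fibration. By Lemma \ref{lem:tensor}, the corresponding map of coefficient bimodules is surjective. Let $E'$ be its kernel. We can choose the arbitrary extension above so that it also lifts a prescribed solution in the target. The error then lies in $\hom_\S(\C_r/\C_{r-1},E'\otimes\Omega(\Delta^p,\Lambda))$, which is again contractible.

For (3), put $H=\hom_\S(\C_r/\C_{r-1},E)$. By \eqref{eq:obs}, the fibre of $\Mor^r\to\Mor^{r-1}$ over a vertex $f$ is nonempty exactly when $[o(f)]=0$ in $H_{-1}(H)$. In that case it is a torsor under a simplicial vector space with homotopy groups $H_i(H)$, $i\ge0$. A weak equivalence $B\to B'$ induces quasi-isomorphisms on the complexes $H$. It therefore induces an equivalence of towers of Kan fibrations, and hence of their limits.
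\end{proof}

\subsection{Strictification of cones}

\begin{lemma}\label{lem:cone}
Let $J\cup\{i\}$ be a good poset with least element $i\notin J$. Let $X$ be a fibrant diagram of gebras on $J$, and let $f$ be a vertex of $\Mor(Y,X)$. Then $X$ extends to a fibrant diagram of gebras on $J\cup\{i\}$, with strict structure maps $p_j:X_i\to X_j$, and there are morphisms
\[
Y\xleftarrow{\ q\ }Z\overset{u}{\rightsquigarrow}X_i
\]
with the following properties. The map $q$ is a strict weak equivalence, $u$ is an invertible $\infty$-morphism, and $f\circledcirc q$ and $p\circledcirc u$ lie in the same component of $\Mor(Z,X)$.
\end{lemma}

\begin{proof}
Let $M=\lim_JX$, the limit being taken in complexes. Factor the linear part $f_0:Y\to M$ as in \eqref{eq:fact}, through $p:Z=Y\oplus K\to M$. Let $\iota:Y\to Z$ and $q:Z\to Y$ be the inclusion and the projection. If $\alpha_Y$ is the structure of $Y$, then
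\[
\alpha(c)=\iota^{\otimes n}\alpha_Y(c)\,q^{\otimes m},\qquad c\in\overline\C(m,n),
\]
is a structure on $Z$, since $q\iota=\id$. It makes $q$ a strict weak equivalence.

The linear part of $f\circledcirc q$ is homotopic to $p$ because $K$ is contractible. By Lemma \ref{lem:Kan}(1), the component of $f\circledcirc q$ contains a vertex $g=(g_j)$ with linear part $p$.

Since $p$ is a projection, $Z$ and $X$ form a fibrant diagram of complexes on $J\cup\{i\}$. By Lemma \ref{lem:tensor}, the maps
\[
\hom(Z^{\otimes m},Z^{\otimes n})\longrightarrow\hom\big(Z^{\otimes m},\lim\nolimits_JX^{\otimes n}\big)
\]
are surjective. We can thus lift $g$ to an equivariant map $u:\C\to\End_Z$ of degree $0$ with linear part $\id_Z$. By \eqref{eq:post}, we have $p_j\circledcirc u=g_j$ for all $j$.

By (c), there is a structure $\beta$ on $Z$ for which $u:(Z,\alpha)\rightsquigarrow(Z,\beta)$ is an invertible $\infty$-morphism. Put $X_i=(Z,\beta)$. Then $p_j=g_j\circledcirc u^{-1}$ is an $\infty$-morphism $X_i\rightsquigarrow X_j$. It vanishes on $\overline\C$, so it is strict.
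\end{proof}

\subsection{The comparison}
By Lemma \ref{lem:Kan}(1), the coherent nerve $\bD$ of $\infty\text{-}\Geb_{\Omega\C}$ is an $\infty$-category.

\begin{theorem}\label{thm:MC}
The inclusion of strict morphisms $F:\Geb_{\Omega\C}\to\bD$ induces an equivalence $\bG(\Omega\C)\simeq\bD$. In particular,
\[
\Map_{\bG(\Omega\C)}(A,B)\simeq\MC_\bullet(\g(A,B)).
\]
\end{theorem}

\begin{proof}
The functor $F$ inverts weak equivalences by Lemma \ref{lem:Kan}(3) and the Yoneda lemma. Taking linear parts shows that it inverts no other morphism. It remains to check condition (L) of Proposition \ref{prop:crit}.

We add the elements of $I\setminus J$ one at a time. Let $i$ be maximal in $I\setminus J$. Then $J\cup\{i\}$ is an up-set, and its nerve is obtained from that of $J$ by attaching the cone on the nerve of $I_{>i}$. The restriction of $Y$ to $J\cup\{i\}$ is thus given by an object of the slice of $\bD$ over $FX|_{I_{>i}}$. Such an object consists of a gebra $Y_i$ and a point of the homotopy limit of the spaces $\Mor(Y_i,X_j)$, $j>i$.

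By Lemma \ref{lem:Kan}(2), we may take this point to be a vertex of the strict limit. Lemma \ref{lem:cone} then shows that our object of the slice is equivalent to a strict fibrant cone. This extends $X$ to a fibrant diagram on $J\cup\{i\}$ whose image is equivalent to $Y|_{J\cup\{i\}}$ relative to $J$. Extend this equivalence to $I$, replace $Y$ accordingly, and repeat.
\end{proof}

\section{Homotopy coherent gebras}\label{sect:cells}

In this section, $\k$ is any commutative ring.

\subsection{Cell attachments}
Let $\P_{\alpha+1}$ be obtained from $\P_\alpha$ by adjoining $e$ with $\partial e=z$, where $z\in\P_\alpha(m,n)$ has degree $d$. Sending a gebra $A$ to the chain map $z_A:s^dA^{\otimes m}\to A^{\otimes n}$ defines a functor $\bG(\P_\alpha)\to\Fun(\Delta^1,\bV)$. For a $\P_{\alpha+1}$-gebra, $e_A$ is a null-homotopy of $z_A$ that is natural in strict morphisms. We obtain a commutative square of $\infty$-categories
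\begin{equation}\label{eq:square}
\begin{CD}
\bG(\P_{\alpha+1})@>{(s^dA^{\otimes m},\,A^{\otimes n})}>>\bV\times\bV\\
@VVV@VV{0}V\\
\bG(\P_\alpha)@>{z}>>\Fun(\Delta^1,\bV),
\end{CD}
\end{equation}
where the right-hand functor sends a pair of objects to the zero map between them. The pullback is the $\infty$-category of objects of $\bG(\P_\alpha)$ equipped with a null-homotopy of $z$, with morphisms that preserve it coherently.

\begin{theorem}\label{thm:cells}
Let $(\P_\alpha)$ be a cell prop whose generators all have at least one output, or all have at least one input. Then:
\begin{enumerate}
\item $\bG(\P_0)\simeq\bV$;
\item every square \eqref{eq:square} is cartesian;
\item $\bG(\P_\lambda)\simeq\lim_{\alpha<\lambda}\bG(\P_\alpha)$ for every limit ordinal $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
We assume that all generators have an output. The other case is treated in Subsection \ref{subsect:dual}.

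We first check that $\V\to\bV$ satisfies (L), and that the extension $Z$ can be chosen fibrant. As in the proof of Theorem \ref{thm:MC}, it suffices to treat a cone from a complex $Y$ to a fibrant diagram $X$. By Lemma \ref{lem:hom}(3), this cone is represented by a chain map $Y\to\lim X$. The factorization \eqref{eq:fact} replaces it by an equivalent fibrant cone. Proposition \ref{prop:crit} now gives (1).

We prove (2) and (3) together by transfinite induction. Let $\lambda>0$, and suppose that the statements hold at all stages below $\lambda$. Put $\bD_\alpha=\bG(\P_\alpha)$ for $\alpha<\lambda$. Let $\bD_\lambda$ be the pullback in \eqref{eq:square} if $\lambda$ is a successor, and the limit in (3) otherwise. In the tower $(\bD_\alpha)_{\alpha\le\lambda}$, every successor stage is a pullback and every limit stage is a limit. Write $F_\alpha:\Geb_{\P_\alpha}\to\bD_\alpha$ for the canonical functors. The right-hand functor in \eqref{eq:square} is conservative, hence so is $\bD_\lambda\to\bV$. Thus $F_\lambda$ inverts exactly the weak equivalences, and we only need to check (L).

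Let $X$ and $Y$ be as in (L). By the first paragraph, we may assume that the underlying diagram of $Y$ is a strict fibrant diagram of complexes $Z$ extending that of $X$. Let $T_\alpha$ be the space of diagrams $I\to\bD_\alpha$ that lift $Z$ and extend $F_\alpha X$. We model these spaces by a continuous tower of Kan fibrations with $T_0=*$. The diagram $Y$ gives compatible points $y_\alpha\in T_\alpha$. Call a morphism $\sigma:\P_\alpha\to\End_Z$ \emph{admissible} if it restricts on $J$ to the structure of $X$. It then defines a point $[\sigma]\in T_\alpha$.

\smallskip
\emph{Claim.} If $\sigma$ is admissible, then every component of the fibre of $T_{\alpha+1}\to T_\alpha$ over $[\sigma]$ contains $[\sigma']$ for some admissible extension $\sigma'$ of $\sigma$.
\smallskip

Put $H_I=\hom_I(Z^{\otimes m},Z^{\otimes n})$, and define $H_J$ in the same way. Since $n\ge1$, the diagram $Z^{\otimes n}$ is fibrant. The lifts of $F_\alpha(Z,\sigma)$ to the pullback $\bD_{\alpha+1}$ are the null-homotopies of $\sigma(z)$ in $\Fun(I,\bV)$. By Lemma \ref{lem:hom}(3), they form the space $\Null(H_I)$ of null-homotopies of the cycle $\sigma(z)\in H_I$. The same holds over $J$. The fibre in the claim is therefore the homotopy fibre of
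\[
\Null(H_I)\longrightarrow\Null(H_J)
\]
over the operation $e_X$. A component of it is represented by a pair $h\in H_I$, $\xi\in H_J$ with
\[
\partial h=\sigma(z),\qquad\partial\xi=h|_J-e_X.
\]
By Lemma \ref{lem:hom}(1), $\xi$ has a lift $\tilde\xi\in H_I$. The pair $(h-\partial\tilde\xi,0)$ lies in the same component. Setting $\sigma'(e)=h-\partial\tilde\xi$ proves the claim.

We now construct compatible admissible morphisms $\sigma_\alpha$ and compatible paths from $y_\alpha$ to $[\sigma_\alpha]$. At a successor stage, lift the given path to a path starting at $y_{\alpha+1}$. By the claim, its end point is joined inside the fibre to some $[\sigma_{\alpha+1}]$. As $T_{\alpha+1}\to T_\alpha$ is a Kan fibration, the composite of the two paths can be chosen to lie over the given one. At a limit stage, take the colimit of the morphisms and the limit of the paths. The final morphism $\sigma_\lambda$ and the final path verify (L).
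\end{proof}

\subsection{The dual case}\label{subsect:dual}
The opposite category $\E^{\mathrm{op}}$ satisfies the same assumptions as $\E$. Gebras over $\P$ in $\V$ form the opposite of the category of gebras in $\V^{\mathrm{op}}$ over the prop obtained by exchanging inputs and outputs. Localizations, limits of $\infty$-categories and the squares \eqref{eq:square} are compatible with passing to opposites. This proves Theorem \ref{thm:cells} when all generators have an input.

\section{Applications to deformation theory}\label{sect:app}

\subsection{First application: the deformation complex of a morphism}
Let $f:A\to B$ be a morphism of $\Omega\C$-gebras in complexes of vector spaces. Let $R$ be a local Artinian $\k$-algebra with maximal ideal $\m$ and residue field $\k$. We write $\bG_R$ for the localization of the category of $\Omega\C$-gebras in complexes of free $R$-modules. The \emph{space of deformations} of $f$ over $R$ is the homotopy fibre over $f$ of
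\[
\Map_{\bG_R}(A\otimes R,B\otimes R)\longrightarrow\Map_{\bG_\k}(A,B).
\]
Its definition involves only strict morphisms and weak equivalences.

\begin{corollary}\label{cor:def}
This space is naturally equivalent to the Deligne--Hinich--Getzler $\infty$-groupoid of the nilpotent homotopy Lie algebra $\g(A,B)^f\otimes\m$, where $\g(A,B)^f$ is the twist of $\g(A,B)$ by $f$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:MC}, the map above is equivalent to $\Mor(A\otimes R,B\otimes R)\to\Mor(A,B)$. The map of coefficients $\End^A_B\otimes R\to\End^A_B$ is surjective, so this is a Kan fibration by the proof of Lemma \ref{lem:Kan}(2). Its fibre consists of the Maurer--Cartan elements of the twisted algebra $\hom_\S(\C,\End^A_B\otimes\Omega_\bullet)\otimes\m$. The inclusion of $\g(A,B)^f\otimes\m\otimes\Omega_\bullet$ in this algebra induces an equivalence on Maurer--Cartan spaces. Indeed, the filtration by powers of $\m$ gives finite towers of fibrations with the same obstruction groups and equivalent fibres, as in Lemma \ref{lem:Kan}(3).
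\end{proof}

When $\C$ is the bar construction of an operad, $\g(A,B)$ is the space of linear maps from the bar construction of $A$ to $B$. Up to suspension, this is the deformation complex of \cite{RN}.

\subsection{Second application: small representatives}

\begin{corollary}
Every morphism $A\to B$ in $\bG(\Omega\C)$ is represented by a span of strict morphisms $A\xleftarrow{\sim}Z\to B$ in which the underlying graded object of $Z$ is $A\oplus(A\oplus B)\oplus s^{-1}(A\oplus B)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:MC}, the morphism is represented by some $f:A\rightsquigarrow B$. Apply Lemma \ref{lem:cone} to the discrete diagram $(A,B)$ and the cone $(\id_A,f)$.
\end{proof}

\begin{corollary}
Let $\k$ be any field and let $\P$ be as in Theorem \ref{thm:cells}. The localization of the category of finite dimensional $\P$-gebras is equivalent to the full subcategory of $\bG(\P)$ on the gebras with finite dimensional homology.
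\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:cells} to all complexes and to finite dimensional complexes. By induction, the second tower is the pullback of the first along the fully faithful inclusion of finite dimensional complexes in $\bV$.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Lie bialgebras}
The properad of Lie bialgebras is Koszul, and its Koszul dual is one-dimensional in each biarity $(m,n)$ with $m,n\ge1$ \cite{Val07}. The derived morphisms between homotopy Lie bialgebras are thus controlled by
\[
\prod_{m,n\ge1}s^{2-m-n}\hom(\Lambda^mA,\Lambda^nB).
\]
Involutive Lie bialgebras are also Koszul \cite{CMW}. For them the product acquires a third index, the genus.

\subsection{Coalgebras over the integers}
Coalgebras over a cell operad are gebras over a cell prop whose generators have exactly one input. Theorem \ref{thm:cells} therefore applies, with or without counits, to coalgebras over cell models of the $E_n$-operads, $1\le n\le\infty$, in bounded below complexes of free abelian groups.

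\subsection{Pairings and copairings}

\begin{proposition}\label{prop:sharp}
Let $\k$ be a field, and let $\P$ be the free prop on two cycles $\eta\in\P(0,2)$ and $\epsilon\in\P(2,0)$ of degree $0$. Then the conclusion of Theorem \ref{thm:cells} fails for $\P$.
\end{proposition}

\begin{proof}
For a gebra $A$, put $T_A=(\epsilon_A\otimes1)(1\otimes\eta_A):A\to A$. Given a strict morphism $f:A\to B$, the map
\[
g=(\epsilon_B\otimes1)(1\otimes f\otimes1)(1\otimes\eta_A):B\longrightarrow A
\]
satisfies $gf=T_A$ and $fg=T_B$. Hence $T_A$ is nilpotent if and only if $T_B$ is.

Let $K\neq0$ be a finite dimensional acyclic complex. Equip $A=K\oplus K^\vee$ with its standard pairing and the inverse copairing. Then $T_A=\id$, so no zig-zag of strict morphisms joins $A$ to the zero gebra. On the other hand, the underlying object of $A$ is zero in $\bV$, and the spaces of maps $\k\to0$ and $0\to\k$ are contractible. So $A$ and $0$ are equivalent in the iterated pullback.
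\end{proof}

\end{document}
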